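\documentclass[12pt,reqno]{amsart}

\usepackage{a4,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newenvironment{thmenumerate}{
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm,itemsep=1mm,topsep=1mm]}{
\end{enumerate}}
\newenvironment{txtitemize}{
\begin{itemize}[leftmargin=6mm,itemsep=1mm,topsep=1mm]}{\end{itemize}}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\occ}{occ}
\newcommand{\lt}[1]{\mathsf{#1}}

\title[Wilf equivalence for consecutive patterns]{Wilf equivalence for consecutive patterns: undecidability and Nakamura's conjecture}
\author{Claude}
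\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two questions about the enumeration of permutations avoiding a single consecutive pattern are answered in the negative.
First, no algorithm decides whether two given patterns are avoided by equally many permutations of every length.
It is likewise undecidable whether their occurrences are equidistributed, and whether their growth rates agree.
Second, equality of the numbers of avoiding permutations does not imply equidistribution of occurrences, which disproves a conjecture of Nakamura.
The first result rests on a method for running a counter machine on the self-overlaps of one permutation, and the second on an explicit pair of permutations of length $49$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a permutation $\sigma$, let $N_{n,k}(\sigma)$ be the number of permutations of length $n$ in which $\sigma$ occurs exactly $k$ times as a consecutive subpermutation. We establish two theorems about these numbers.

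\begin{thm}
\label{thm:undec}
None of the following is algorithmically decidable, given two permutations $\sigma$ and $\tau$ of the same length:
\begin{thmenumerate}
\item
\label{it:wilf}
whether $N_{n,0}(\sigma)=N_{n,0}(\tau)$ for all $n$;
\item
\label{it:strong}
whether $N_{n,k}(\sigma)=N_{n,k}(\tau)$ for all $n$ and $k$;
\item
\label{it:growth}
whether $\sigma$ and $\tau$ have the same growth rate.
\end{thmenumerate}
\end{thm}

\begin{thm}
\label{thm:nak}
For every $k\geq 0$ there are permutations $\sigma$ and $\tau$ of length $(2k+7)^2$ such that $N_{n,i}(\sigma)=N_{n,i}(\tau)$ for all $n$ and all $i\leq k$, but $N_{n,k+1}(\sigma)\neq N_{n,k+1}(\tau)$ for some $n$.
\end{thm}

Let us explain the terms. For a finite sequence $\xi$ of distinct real numbers, $\perm(\xi)$ is the permutation order isomorphic to it. An \emph{occurrence} of the \emph{pattern} $\sigma$ in a permutation $\pi$ is a sequence $\xi$ of adjacent entries of $\pi$ with $\perm(\xi)=\sigma$. The permutations with no occurrence form the avoidance set $\Av(\sigma)$. Patterns satisfying \ref{it:wilf} are called \emph{c-Wilf equivalent}, and those satisfying \ref{it:strong} \emph{strongly c-Wilf equivalent}. The \emph{growth rate} of $\sigma$ is
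\[
\gr(\sigma):=\limsup_{n\to\infty}\bigl(N_{n,0}(\sigma)/n!\bigr)^{1/n}.
\]
Thus \ref{it:strong} implies \ref{it:wilf}, which implies \ref{it:growth}.

Our point of departure is the work of McDevitt and Ru\v{s}kuc \cite{mr21}, who proved that atomicity and well quasi-order are decidable for sets of permutations defined by finitely many consecutive obstructions. They represent such a set by the paths in a finite digraph. The main difficulty is that one path may stand for many permutations, and they show that a finite inspection reveals all that the two order-theoretic properties depend on. Theorem \ref{thm:undec} says that nothing of the kind is possible for counting, even when there is only one obstruction.

Sorting patterns into c-Wilf classes has been a central problem of the subject since the paper of Elizalde and Noy \cite{en03}; see the survey \cite{eli16}. The classes are known for patterns of length at most $6$ \cite{nak11,en12}. Sufficient conditions for equivalence were found by Khoroshkin and Shapiro \cite{ks11}, Duane and Remmel \cite{dr11}, and Dotsenko and Khoroshkin \cite{dk13}. Necessary conditions for strong equivalence were found by Dwyer and Elizalde \cite{de18} and by Lee and Sah \cite{ls19}. By Theorem \ref{thm:undec}, no effective condition is both necessary and sufficient. It also follows that the least $n$ at which two inequivalent patterns can be told apart is not bounded by any computable function of their length.

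Nakamura \cite{nak11} conjectured that c-Wilf equivalent patterns are always strongly c-Wilf equivalent; the conjecture is discussed in \cite{eli16,de18,ls19}. The case $k=0$ of Theorem \ref{thm:nak} refutes it, and the general case shows that no fixed number of terms of the distribution determines the rest.

The nearest undecidability result that we know of is due to Garrabrant and Pak \cite{gp15}. It concerns classical (non-consecutive) patterns, and states that one cannot decide whether the counting sequences of two finite sets of patterns agree modulo $2$. We share with them the plan of simulating a machine and arranging for all unwanted permutations to cancel. On the structural side, Braunfeld \cite{bra20} has shown that atomicity is undecidable for three-dimensional permutations.

Both of our proofs use the cluster method, which is recalled in Section \ref{sec:clusters}. Theorem \ref{thm:nak} is proved in Section \ref{sec:nak}, and the later sections do not depend on it. For Theorem \ref{thm:undec} we pass through an intermediate device, called a register program. In Section \ref{sec:realise} we show that every such program is realised by a single pattern (Theorem \ref{thm:realise}), and in Section \ref{sec:simulate} that these programs simulate counter machines (Theorem \ref{thm:simulate}). The two facts are combined in Section \ref{sec:undec}.

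For integers $a,b$ we write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Open and half-open intervals are intervals of real numbers. Juxtaposition of sequences or words denotes concatenation.

\section{Clusters and blocks}
\label{sec:clusters}

Let $\sigma$ be a permutation of length $m\geq 2$. An \emph{overlap} of $\sigma$ is a number $\ell\in[m-1]$ such that the first $\ell$ entries of $\sigma$ are order isomorphic to the last $\ell$. In particular $1$ is always an overlap. For a possibly empty sequence $y=(y_1,\dots,y_k)$ of overlaps, put
\[
|y|:=k,\qquad n(y):=m+\sum_{i=1}^k(m-y_i).
\]
A \emph{$y$-cluster} is a permutation of length $n(y)$ with an occurrence of $\sigma$ starting at each of the positions $1+\sum_{i\leq s}(m-y_i)$, $s\in[0,k]$. We call these $k+1$ occurrences \emph{marked}. Successive marked occurrences share $y_1,\dots,y_k$ entries. Let $c_\sigma(y)$ be the number of $y$-clusters, and let
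\[
R_\sigma(t,z):=\sum_y c_\sigma(y)\,t^{|y|+1}\frac{z^{n(y)}}{n(y)!}.
\]
The cluster method of Goulden and Jackson \cite{gj79}, in the form given for permutations in \cite{en12}, is the following identity of formal power series.

\begin{thm}
\label{thm:cluster}
For every permutation $\sigma$ of length at least $2$ we have
\[
P_\sigma(u,z):=\sum_{n,k\geq 0}N_{n,k}(\sigma)\,u^k\frac{z^n}{n!}=\frac{1}{1-z-R_\sigma(u-1,z)}.
\]
\end{thm}

A \emph{block} is a $y$-cluster for a sequence $y$ with no term equal to $1$. In general, the terms of $y$ equal to $1$ cut a $y$-cluster into pieces, which are order isomorphic to blocks $\pi_1,\dots,\pi_h$. The last entry of each piece is the first entry of the next, and is called a \emph{junction}. Any permutation made up in this way is a \emph{gluing} of $\pi_1,\dots,\pi_h$.

\begin{lemma}
\label{la:glue}
The number of gluings of $\pi_1,\dots,\pi_h$ depends only on the lengths, the first entries and the last entries of the $\pi_i$. Moreover:
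\begin{thmenumerate}
\item
\label{it:glue1}
If $h=2$, the block $\pi_1$ ends with its largest entry, and $\pi_2$ begins with $a+1$, then this number is $\binom{|\pi_1|-1+a}{a}$.
\item
\label{it:glue2}
If every $\pi_i$ begins with its least entry and ends with its second largest entry, then this number is the product, over all junctions, of the number of entries from that junction to the end inclusive.
\end{thmenumerate}
\end{lemma}

\begin{proof}
The gluings are the linear extensions of a poset obtained from $h$ chains by identifying one element of each chain with one element of the next. The ranks of these elements are the first and last entries of the $\pi_i$, which gives the first assertion. In \ref{it:glue1} we have only to interleave the entries lying below the junction. In \ref{it:glue2}, any gluing of $\pi_2,\dots,\pi_h$ begins with its least entry. If it has length $L$, then there are $L$ places for the largest entry of $\pi_1$, and the remaining entries of $\pi_1$ are determined. Now use induction.
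\end{proof}

\section{Periodic patterns: Nakamura's conjecture}
\label{sec:nak}

When two marked occurrences force a third one between them, marking and not marking the third make opposite contributions to $R_\sigma(-1,z)$. This cancellation is familiar from monotone patterns; see \cite{en12,dk13}. We will construct two patterns whose gluing data differ only in a block that is cancelled in this way.

Fix $p\geq 3$ and put $q:=4p+4$. A \emph{profile} is a function $d$ on $[0,q-1]$ such that
\begin{txtitemize}
\item
$d(0)=0$, and $d(q-1-i)=i$ for $i\in[0,2p]$;
\item
the sequence $d(1),\dots,d(2p+2)$ descends from $2p$ to $1$ in steps of $0$ or $1$.
\end{txtitemize}
The \emph{level} of the integer $r+qj$, where $r\in[0,q-1]$, is $j-d(r)$. Define a linear order $\prec$ on $\mathbb{Z}$ by comparing levels, and breaking ties according to the place of the residue $r$ in the list
\[
0,\quad q-1,\ q-2,\ \dots,\ 2p+3,\quad 1,\ 2,\ \dots,\ 2p+2.
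\]
This order is invariant under translation by $q$. Following the list through one level and on to the start of the next, we find that the difference between an integer and its immediate $\prec$-predecessor is one of $q-1$, $-2p-2$, $1$, $1-q$. In particular:
\begin{equation}
\label{eq:steps}
\text{integers which are adjacent in $\prec$ differ by at most $q$.}
\end{equation}

For $M\geq p$, let $\sigma_M$ be the permutation with positions $0,\dots,Mq$ whose entries are ordered as these positions are ordered by $\prec$. Our pattern is $\sigma:=\sigma_p$, of length $pq+1=(2p+1)^2$. The last entry of $\sigma_M$ is its largest, and the penultimate entry its second largest. The entries smaller than the first are those of negative level, and their number is
\begin{equation}
\label{eq:aM}
a(M)=\sum_{r=0}^{q-1}\min\bigl(d(r),M\bigr).
\end{equation}

\begin{lemma}
\label{la:perover}
The overlaps of $\sigma$ are the numbers $jq+1$ with $j\in[0,p-1]$.
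\end{lemma}

\begin{proof}
These are overlaps by translation invariance. Conversely, let $e+1\geq2$ be an overlap. Then positions $e$ and $e-1$ carry the largest and second largest of the entries in positions $0,\dots,e$. A position $r+qj$ with $d(r)>0$ carries a smaller entry than position $qj$. Hence the residue of $e$ is $0$ or $q-1$. In the latter case $e-1\prec e-(q-1)\prec e$, which is impossible.
\end{proof}

The next lemma uses the idea behind the criterion of Avgustinovich and Kitaev \cite{ak08} for a permutation to be determined by its short factors.

\begin{lemma}
\label{la:rigid}
Let $y$ be a sequence of overlaps of $\sigma$, none equal to $1$, and let $n(y)=Mq+1$. Then $\sigma_M$ is the unique $y$-cluster.
\end{lemma}

\begin{proof}
Number the positions by $I=[0,Mq]$. The marked occurrences start at multiples of $q$, so $\sigma_M$ is a $y$-cluster. Successive marked occurrences share at least $q+1$ entries. Hence any two positions at distance at most $q$ lie in a common marked occurrence, and in every $y$-cluster their entries are ordered according to $\prec$.

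It remains to show that two positions which are adjacent in the restriction of $\prec$ to $I$ are at distance at most $q$. If no integer lies between them in $\prec$, this is \eqref{eq:steps}. Otherwise the finitely many integers between them lie outside $I$, and by \eqref{eq:steps} all on the same side of $I$. By \eqref{eq:steps} again, both positions are among the $q$ elements of $I$ nearest to that side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nak}]
Let $p:=k+3$. We obtain $d(1),\dots,d(2p+2)$ by inserting two further terms into the sequence $2p,2p-1,\dots,1$. For $\sigma$ we insert $2p$ and $2p-2$, and for $\tau$ we insert $2p-1$ twice. By \eqref{eq:aM}, the two patterns have the same value of $a(M)$ for every $M$, with the single exception of $M=2p-1$.

By Lemmas \ref{la:perover} and \ref{la:rigid}, the sequences $y$ which give the block $\sigma_M$ correspond to the compositions of $M-p$ into parts from $[p-1]$. Let $g_M(u)$ be the sum of $(u-1)^{|y|+1}$ over these sequences. Then
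\[
R_\sigma(u-1,z)=\sum_{h\geq 1}\ \sum_{M_1,\dots,M_h\geq p} g_{M_1}(u)\cdots g_{M_h}(u)\,E_\sigma(M_1,\dots,M_h)\frac{z^n}{n!},
\]
where $n=q(M_1+\dots+M_h)+1$ and $E_\sigma$ is the number of gluings of $\sigma_{M_1},\dots,\sigma_{M_h}$. The same formula holds for $\tau$, with the same $g_M$. We have $g_p(u)=u-1$. Since every composition of $p-1$ is allowed, we also have
\[
g_{2p-1}(u)=\sum_{i=0}^{p-2}\binom{p-2}{i}(u-1)^{i+2}=(u-1)^2u^{p-2}.
\]

By Lemma \ref{la:glue}, $E_\sigma$ and $E_\tau$ agree unless some $M_i$ equals $2p-1$. So $R_\sigma(u-1,z)-R_\tau(u-1,z)$ is divisible by $u^{p-2}$. The tuples which contain $2p-1$ and have sum at most $3p-1$ are $(2p-1)$, $(2p-1,p)$ and $(p,2p-1)$. By Lemma \ref{la:glue} \ref{it:glue1}, $E_\sigma$ and $E_\tau$ agree on the first two and differ on the third. The term of lowest degree in $z$ is therefore a non-zero constant multiple of
\[
(u-1)^3u^{p-2}z^{q(3p-1)+1}.
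\]
By Theorem \ref{thm:cluster},
\[
P_\sigma-P_\tau=P_\sigma P_\tau\cdot\bigl(R_\sigma(u-1,z)-R_\tau(u-1,z)\bigr),
\]
so $P_\sigma-P_\tau$ is also divisible by $u^{p-2}=u^{k+1}$, and has the same lowest term.
\end{proof}

\begin{example}
For $k=0$ the construction gives
\begin{align*}
\sigma=(&37,2,3,8,15,16,23,30,36,1,4,9,17,24,31,38,\\
&43,6,7,14,21,22,29,35,42,5,10,18,25,32,39,44,\\
&47,12,13,20,27,28,34,41,46,11,19,26,33,40,45,48,49),\\[1mm]
\tau=(&37,2,6,7,8,16,24,30,36,1,3,9,17,25,31,38,\\
&43,5,13,14,15,23,29,35,42,4,10,18,26,32,39,44,\\
&47,12,20,21,22,28,34,41,46,11,19,27,33,40,45,48,49).
\end{align*}
The values $a(3),a(4),\dots$ are $36,44,49,52,52,\dots$ for $\sigma$, and $36,44,50,52,52,\dots$ for $\tau$. These patterns are c-Wilf equivalent, but $N_{129,1}(\sigma)\neq N_{129,1}(\tau)$.
\end{example}

\section{Register programs: realisation by a pattern}
\label{sec:realise}

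In the previous section each sequence of overlaps other than $1$ gave a single block. We now design patterns for which the number of blocks records a computation.

A \emph{register program} consists of a set $[d]$ of \emph{registers}, an alphabet $[J]$, and, for each letter $j\in[J]$:
\begin{txtitemize}
\item
a weakly increasing map $f_j:[d]\to[d]$;
\item
non-negative integers $\delta_j(1),\dots,\delta_j(d)$;
\item
a set $T_j\subseteq[d]$ of registers, which $j$ is said to \emph{probe}.
\end{txtitemize}
Given a positive integer $K$ and a \emph{base vector} $b=(b_1,\dots,b_d)$ of positive integers, the program assigns to every word $w$ over $[J]$ register \emph{values} $a_1(w),\dots,a_d(w)$ and a \emph{weight} $\wt(w)$. The empty word has values $b_1,\dots,b_d$ and weight $1$, and
\begin{align}
\label{eq:update}
a_t(wj)&=b_t+\sum_{i\,:\,f_j(i)=t}\bigl(a_i(w)+K+\delta_j(i)\bigr),\\
\label{eq:weight}
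\wt(wj)&=\wt(w)\prod_{i\in T_j}\bigl(a_i(w)+1\bigr).
\end{align}

\begin{thm}
\label{thm:realise}
From a register program one can compute integers $K_0\geq1$ and $1<\ell_1<\dots<\ell_J$ with the following property. Given $K,b_1,\dots,b_d\geq K_0$, one can compute $m_0\geq 2\ell_J$, and for each $m\geq m_0$ a permutation $\sigma$ of length $m$, such that:
\begin{thmenumerate}
\item
\label{it:re1}
the overlaps of $\sigma$ are precisely $1,\ell_1,\dots,\ell_J$;
\item
\label{it:re2}
every block begins with its least entry and ends with its second largest entry;
\item
\label{it:re3}
for every word $w=j_1\dots j_k$, the sequence $y=(\ell_{j_1},\dots,\ell_{j_k})$ satisfies $c_\sigma(y)=\wt(w)$, and $a_i(w)\leq n(y)$ for all $i\in[d]$.
\end{thmenumerate}
\end{thm}

The idea is to represent a register by an interval of values, called a zone, and its value by the number of entries in that zone. Each overlap will move the old entries into prescribed zones of the new occurrence. Most new entries will fall into gaps which contain no old entries, so that their places are forced. A probe is a new entry which can be placed anywhere among the old entries from one zone. This is the kind of ambiguity studied in \cite{mr21}.

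We construct $\sigma$ as a sequence of rational numbers. Choose bounded open intervals with pairwise disjoint closures, arranged from left to right as
\[
G_{0,J},\dots,G_{0,1},\ Z_0,\ \ G_{1,J},\dots,G_{1,1},\ Z_1,\ \ \dots,\ \ G_{d+1,J},\dots,G_{d+1,1},\ Z_{d+1}.
\]
Choose numbers $x_0<h_1<\dots<h_J$ to the left of all these closures, and $g_J<\dots<g_1<x_1<x_2$ to the right of them. Put $G_{d+2,j}:=(g_j,\infty)$ and $g_0:=\infty$. The $Z_t$ are the \emph{zones}, and $G_{0,j},\dots,G_{d+2,j}$ are the \emph{gaps} of the letter $j$. Let $G_j$ be the union of these gaps, and $o_j:=\inf G_j$. Let $L_j$ be the open interval $(\sup G_{0,j+1},o_j)$ if $j<J$, and $(h_J,o_J)$ if $j=J$.

The complement of $G_j$ consists of the ray $F_{-1,j}:=(-\infty,o_j]$ and closed intervals $F_{0,j},\dots,F_{d+1,j}$, where $F_{t,j}$ contains $Z_t$ and meets no other zone. Extend $f_j$ by $f_j(0)=0$ and $f_j(d+1)=d+1$. Choose pairwise disjoint closed intervals of positive length
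\[
H_{t,j}\subseteq Z_{f_j(t)}\qquad (t\in[0,d+1],\ j\in[J]),
\]
with $H_{0,j},\dots,H_{d+1,j}$ in left to right order for each $j$. This is possible because $f_j$ is weakly increasing. Put
\[
H_{-1,j}:=(-\infty,h_j],\qquad H_j:=\bigcup_{t=-1}^{d+1}H_{t,j},\qquad H:=\bigcup_{j=1}^J H_j.
\]
Note that $H$ meets no gap.

For $j\geq2$, let $\eta_j$ be the increasing sequence of the $2d+5$ finite end-points of the gaps of $j$. Let $\eta_1$ be the increasing sequence consisting of the finite end-points of the gaps of $1$, the end-points of $Z_1,\dots,Z_d$, and $x_2$. It has length $4d+6$.

Starting from $\alpha_0:=(x_0)$ and $\beta_0:=(x_1)$, we define for $j=1,\dots,J$
\begin{equation}
\label{eq:ab}
\beta_j:=\varphi_j^{-1}(\alpha_{j-1})\,\eta_j\,\beta_{j-1},\qquad
\alpha_j:=\varphi_j(\beta_j)=\alpha_{j-1}\,\varphi_j(\eta_j\beta_{j-1}).
\end{equation}
(This is the recursion that defines the Zimin words.) Here $\varphi_j$ is an increasing, piecewise linear bijection of $\mathbb{R}$, applied entry by entry, and chosen so that:
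\begin{enumerate}[label=\textsf{(M\arabic*)},leftmargin=14mm,itemsep=1mm]
\item
\label{it:m1}
$\varphi_j$ maps $F_{t,j}$ onto $H_{t,j}$ for every $t\in[-1,d+1]$;
\item
\label{it:m2}
$\varphi_j^{-1}(x_0)\in L_j$;
\item
\label{it:m3}
the entries of $\eta_j\beta_{j-1}$ exceeding $g_j$ are mapped into $Z_{d+1}$, above $H$ and above all entries of $\alpha_{j-1}$.
\end{enumerate}

\begin{lemma}
\label{la:where}
The maps $\varphi_j$ can be chosen in this way. The entries of $\beta_j$ are then distinct, and the following hold:
\begin{thmenumerate}
\item
\label{it:wh1}
every entry of $\beta_j$ outside its suffix $\beta_{j-1}$ lies in $L_j$, in the closure of a bounded gap of $j$, or in $[g_j,g_{j-1})$, or else $j=1$ and it is an end-point of a zone;
\item
\label{it:wh2}
every entry of $\alpha_j$ outside its prefix $\alpha_{j-1}$ equals $h_j$, lies in some $H_{t,j}$ with $t\geq0$, or lies in $Z_{d+1}\setminus H$.
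\end{thmenumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Conditions \ref{it:m2} and \ref{it:m3} restrict $\varphi_j$ at finitely many points of $(-\infty,o_j)$ and $(g_j,\infty)$ respectively. They are compatible with \ref{it:m1}, because $x_0<h_j$ and all entries of $\alpha_{j-1}$ are below $\sup Z_{d+1}$.

By induction, no entry of $\alpha_{j-1}$ lies in an interval $H_{t,j}$ with $t\geq 0$, and those in $H_{-1,j}$ are $x_0,h_1,\dots,h_{j-1}$. By \ref{it:m2} the latter have preimages in $L_j$. The other entries have preimages in $G_j$. If $j\geq2$, these preimages are smaller than $g_{j-1}$, by \ref{it:m3} applied to the entry $g_{j-1}$ of $\beta_{j-1}$. This proves \ref{it:wh1}. It also shows that the entries of $\beta_j$ are distinct: the preimages avoid $\eta_j$, and the regions listed in \ref{it:wh1} are disjoint for different $j$.

By \ref{it:wh1}, the sequence $\eta_j\beta_{j-1}$ has no entry in a bounded gap of $j$, and its only entry in $F_{-1,j}$ is $o_j$. Now \ref{it:wh2} follows from \ref{it:m1} and \ref{it:m3}.
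\end{proof}

Let $\ell_j:=|\alpha_j|=|\beta_j|$. Our pattern will be $\sigma:=\perm(\hat\sigma)$, where
\[
\hat\sigma:=\alpha_J\,\xi\,\beta_J
\]
and $\xi$ is a non-empty decreasing sequence of new numbers of two kinds. For each letter $j$ and each $i\in T_j$ it contains one \emph{probe} of $j$, lying in $\varphi_j(Z_i)$. Its other entries are \emph{padding}: they lie above $G_{0,1}$, outside $H$, and outside all gaps. Let $e_j(i)$ be the number of entries of $\hat\sigma$ which lie in $F_{i,j}\setminus Z_i$ and do not belong to the suffix $\beta_j$.

\begin{lemma}
\label{la:pad}
There are $K_0$ and $m_0$, computable as in Theorem \ref{thm:realise}, for which the padding can be chosen so that $\hat\sigma$ has length $m$, has exactly $b_i$ entries in $Z_i$, and satisfies $e_j(i)=K+\delta_j(i)$, for all $i\in[d]$ and $j\in[J]$.
\end{lemma}

\begin{proof}
For $t\in[d+1]$ and $s\in[J-1]$, put $n_{t,s}$ points between $G_{t,s+1}$ and $G_{t,s}$. They lie in $F_{t,j}$ when $j>s$, and in $F_{t-1,j}$ when $j\leq s$. So these points change $e_{s+1}(i)-e_s(i)$ by $n_{i,s}-n_{i+1,s}$. By taking $n_{1,s}$ large, we can give all these differences prescribed values using non-negative $n_{t,s}$. We do this so that $e_j(i)-\delta_j(i)$ is independent of $j$ for each $i\in[d]$.

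Let $K_0$ be a positive upper bound for these $d$ numbers and for the present number of entries in each zone. A further point between $G_{i,1}$ and $Z_i$ increases $e_j(i)$ by $1$ for all $j$. A point in $Z_i\setminus H$ increases the number of entries in $Z_i$. Neither affects the other quantities to be adjusted, apart from the length. Finally, points in $Z_0\setminus H$ affect only the length.
\end{proof}

The sequence $\hat\sigma$ begins with its least entry $x_0$, and ends with its two largest entries $x_2,x_1$, in this order. From Lemma \ref{la:where} and the choice of $\xi$ we read off three further properties, valid for every letter $j$:
\begin{enumerate}[label=\textsf{(S\arabic*)},leftmargin=14mm,itemsep=1mm]
\item
\label{it:s1}
Every entry of $\hat\sigma$ in $G_j$ belongs to the suffix $\beta_j$.
\item
\label{it:s2}
Every entry of $\hat\sigma$ in $H_j$ belongs to the prefix $\alpha_j$ or is a probe of $j$.
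\item
\label{it:s3}
The finite end-points of the intervals $H_{t,j}$ are entries of $\alpha_j$. For $i\in[d]$, the end-points of $\varphi_j(Z_i)$ are entries of $\alpha_j$, and no entry of $\alpha_j$ lies between them.
\end{enumerate}

\begin{lemma}
\label{la:over}
The overlaps of $\sigma$ are precisely $1,\ell_1,\dots,\ell_J$.
\end{lemma}

\begin{proof}
The prefix $\alpha_j$ is order isomorphic to the suffix $\beta_j$, so $\ell_j$ is an overlap.

The sequence $\beta_1$ consists of $4d+7$ increasing entries followed by a smaller one. By \eqref{eq:ab}, each of $\alpha_J$ and $\beta_J$ is a concatenation of order isomorphic \emph{copies} of $\beta_1$, separated by increasing sequences of length $2d+5$. Each separator is followed by a descent, since $g_j$ exceeds the first entry of $\beta_{j-1}$. The decreasing sequence $\xi$ is also followed by a descent. Hence $4d+7$ successive increasing entries of $\hat\sigma$ are found only at the beginning of a copy.

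Suppose a proper suffix of length at least $2$ is order isomorphic to a prefix. The suffix ends with a descent, so the prefix contains $\alpha_1$. Therefore the suffix starts at the first entry $x$ of a copy, and $x$ is the least entry of the suffix.

By Lemma \ref{la:where} \ref{it:wh2}, each copy in $\alpha_J$ other than the first begins with an entry lying in a zone. Such an entry exceeds the first entry of $\beta_J$, so $x$ is not in $\alpha_J$. If $x$ begins a copy in $\varphi_j^{-1}(\alpha_{j-1})$ other than the first, then $\varphi_j(x)$ lies in a zone. Thus $x$ exceeds the later entry $o_j=\varphi_j^{-1}(h_j)$, again a contradiction. In the remaining cases the suffix is one of the $\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realise}]
All the above choices can be made effectively over the rationals, and \ref{it:re1} is Lemma \ref{la:over}.

Call the $(\ell_{j_1},\dots,\ell_{j_k})$-clusters the blocks of the word $w=j_1\dots j_k$. A \emph{drawing} of a block is an order isomorphic real sequence which ends with $\hat\sigma$ and has all its other entries in $H$. We prove by induction that $w$ has $\wt(w)$ blocks, and that each of them has a drawing with exactly $a_i(w)$ entries in $Z_i$ for every $i\in[d]$. For the empty word this holds by Lemma \ref{la:pad}.

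Take such a drawing of a block $\pi$ of $w$, and a letter $j$. By \ref{it:s1}, and since $H$ meets no gap, all entries before the suffix $\beta_j$ lie outside $G_j$. Apply $\varphi_j$ to the drawing. The suffix $\beta_j$ becomes $\alpha_j$, and the earlier entries, which we call \emph{old}, are sent into $H_j$. Call the entries of $\hat\sigma$ after its prefix $\alpha_j$ \emph{new}.

The entries of $\alpha_j$ cut $\mathbb{R}$ into open intervals. The blocks of $wj$ which extend $\pi$ correspond bijectively to the ways of interleaving the old and the new entries within each of these intervals. By \ref{it:s3}, each interval is contained in $H_j$ or disjoint from it. By \ref{it:s2} and \ref{it:s3}, the only ones which can contain entries of both kinds are the $\varphi_j(Z_i)$ with $i\in T_j$. Such an interval contains $a_i(w)$ old entries and one new entry. So $\pi$ has $\prod_{i\in T_j}(a_i(w)+1)$ extensions, in agreement with \eqref{eq:weight}.

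Each extension has a drawing obtained by moving the old entries within their intervals. For $i\in[d]$ the set $F_{i,j}\setminus Z_i$ is disjoint from $H$, so the number of old entries in $H_{i,j}$ is
\[
a_i(w)+e_j(i)=a_i(w)+K+\delta_j(i).
\]
For $t\in[d]$, the zone $Z_t$ contains these entries for each $i$ with $f_j(i)=t$, together with $b_t$ entries of $\hat\sigma$, and no others. This agrees with \eqref{eq:update}, completing the induction and the proof of \ref{it:re3}.

In a drawing the last entry $x_1$ is exceeded only by $x_2$. Each marked occurrence begins with its least entry, and, apart from the first, does so inside the preceding marked occurrence. This gives \ref{it:re2}.
\end{proof}

\section{Register programs: simulation of counter machines}
\label{sec:simulate}

A \emph{counter machine} has two counters holding non-negative integers, and a finite set of states, including distinct states $q_0$ (initial) and $q_{\mathrm{h}}$ (halting). Its \emph{transitions} are triples $(q,\theta,q')$, where $q,q'$ are states and $\theta$ is one of the operations $\mathrm{inc}_c$, $\mathrm{dec}_c$, $\mathrm{zero}_c$ for $c\in\{1,2\}$. The first adds $1$ to counter $c$. The second subtracts $1$, and is allowed only if the counter is positive. The third changes nothing, and is allowed only if the counter is zero. No transition leaves $q_{\mathrm{h}}$. The transitions leaving any other state are either a single $\mathrm{inc}_c$, or a pair $\mathrm{dec}_c$, $\mathrm{zero}_c$.

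A \emph{path} is a finite, possibly empty, sequence of consecutive transitions starting at $q_0$. It is \emph{legal} if all its operations are allowed when both counters start at zero. The machine \emph{halts} if some legal path ends at $q_{\mathrm{h}}$, and this path is then unique. By Minsky's theorem \cite[Chapter 14]{min67}, halting is undecidable. Adding a few states, we may assume that no transition enters $q_0$, and that both counters are zero when the machine halts.

Weights are positive, so we cannot simply give weight zero to the words that do not describe legal paths. Instead we compare two base vectors, and make the contributions of such words to the difference cancel. Since different letters represent overlaps of different lengths, the cancellation is arranged among \emph{anagrams}, that is, words with the same multiplicity of each letter.

\begin{thm}
\label{thm:simulate}
From a counter machine one can compute a register program, and for each $K\geq2$ two base vectors $b^+,b^-$ with entries at least $K-1$, with the following property. Let $\wt^+,\wt^-$ be the resulting weights and $\Delta:=\wt^+-\wt^-$. The set of all words has a partition into classes, each consisting of anagrams, such that:
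\begin{thmenumerate}
\item
\label{it:si1}
If the machine does not halt, then $\Delta$ sums to zero over every class.
\item
\label{it:si2}
If the machine halts, then there are a word $w_0$ and a number $\Delta_0>0$ as follows. The words $w_0\rho$, where $\rho$ ranges over all words, lie in distinct classes. The sum of $\Delta$ over the class of $w_0\rho$ is $\Delta_0\wt^+(w_0\rho)/\wt^+(w_0)$, and its sum over every other class is zero.
\end{thmenumerate}
\end{thm}

The alphabet consists of the states, three letters $\lt u,\lt v,\lt o$, and seven letters $\lt a_c,\lt b_c,\lt l_c,\lt m_c,\lt e_c,\lt p_c,\lt r_c$ for each counter $c$. The program is a disjoint union of \emph{components}, whose registers are placed one component after another. So the weight of a word is the product of its weights in the components. Unless we say otherwise, a letter maps each register to itself, has $\delta=0$ and probes nothing, and all base values are $K$.

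We begin with the component for counter $c$. It has seven registers
\[
W_1<Y^+<X^+<W_2<Y^-<X^-<W_3,
\]
on which the letters act as follows:
\begin{txtitemize}
\item
$\lt a_c$, $\lt b_c$ and $\lt l_c$ have $\delta=1$ at $X^+$, $X^-$ and $Y^+$ respectively;
\item
$\lt m_c$ maps $Y^+$ to $X^+$ and $Y^-$ to $X^-$;
\item
$\lt e_c$ maps $Y^+$ to $W_1$ and $Y^-$ to $W_2$;
\item
$\lt r_c$ maps $X^+$ to $W_2$ and $X^-$ to $W_3$;
\item
$\lt p_c$ probes $X^+$ and $X^-$.
\end{txtitemize}
All these maps are weakly increasing. The registers $W_i$ are never probed or moved, so their values are irrelevant. Let $\cw(w)$ be the product of the weights of $w$ in the two counter components. Let $i_c(w)$ be the value of $X^+$ minus the value of $X^-$ in component $c$.

To each operation we assign one or two \emph{codes}. These are words of length $4$, each with a sign:
\[
\begin{array}{c|cc}
 & \text{sign }+ & \text{sign }-\\ \hline
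\mathrm{inc}_c & \lt l_c\,\lt m_c\,\lt o\,\lt e_c & \lt o\,\lt m_c\,\lt l_c\,\lt e_c\\
\mathrm{dec}_c & \lt b_c\,\lt p_c\,\lt a_c\,\lt b_c & \lt a_c\,\lt p_c\,\lt b_c\,\lt b_c\\
\mathrm{zero}_c & \lt r_c\,\lt o\,\lt o\,\lt o &
\end{array}
\]
We identify signs with $\pm1$, and put $s_+:=\lt u\lt v$ and $s_-:=\lt v\lt u$. A \emph{transcript} of the path $\gamma=(q_0,\theta_1,q_1),\dots,(q_{t-1},\theta_t,q_t)$ is a word
\begin{equation}
\label{eq:transcript}
q_0s_{\varepsilon_0}\ \kappa_1\ q_1s_{\varepsilon_1}\ \kappa_2\ \dots\ \kappa_t\ q_ts_{\varepsilon_t},
\end{equation}
where $\kappa_i$ is a code of $\theta_i$, say of sign $\chi_i$, and the $\varepsilon_i$ are arbitrary signs. All transcripts of $\gamma$ are anagrams. The $\varepsilon_i$ have no effect on the counter components. Fixing them, and summing over the codes, we define a Laurent polynomial
\[
\Phi_\gamma:=\sum_{\kappa_1,\dots,\kappa_t}\chi_1\cdots\chi_t\,\cw(w)\,z_1^{i_1(w)}z_2^{i_2(w)},
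\]
where $w$ is the word \eqref{eq:transcript}. The next lemma uses the familiar representation of raising and lowering operators by multiplication and differentiation.

\begin{lemma}
\label{la:counter}
Let $\gamma$ be a path.
\begin{thmenumerate}
\item
\label{it:co1}
After any transcript of $\gamma$, the registers $Y^+$ and $Y^-$ of a counter component have equal values. This value and the value of $X^-$ depend only on $\gamma$.
\item
\label{it:co2}
If $\gamma$ is legal and leaves the counters at $n_1,n_2$, then $\Phi_\gamma$ is a positive multiple of $(z_1-1)^{n_1}(z_2-1)^{n_2}$. Otherwise $\Phi_\gamma=0$.
\end{thmenumerate}
\end{lemma}

\begin{proof}
\ref{it:co1}
The two codes of an operation have the same effect on $Y^-$ and $X^-$. The only letter which creates a difference between $Y^+$ and $Y^-$ is $\lt l_c$. It is followed in its code by $\lt e_c$, which sets both values to $K$.

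\ref{it:co2}
For the empty path $\Phi_\gamma=1$. Consider the effect of one more transition, acting on counter $c$, and write $i$ for the current value of $i_c$. The corresponding difference in the other component is unchanged.

For $\mathrm{inc}_c$, the positive code changes $i$ to $i+1$ and the negative code leaves it unchanged. So $\Phi_\gamma$ is multiplied by $z_c-1$.

For $\mathrm{dec}_c$, both codes change $i$ to $i-1$. Let $A$ and $B$ be the values of $X^+$ and $X^-$ before the code, each increased by $2K+1$. The positive code multiplies the weight by $A(B+1)$, and the negative one by $(A+1)B$. The difference is $A-B=i$. So $\Phi_\gamma$ is differentiated with respect to $z_c$.

For $\mathrm{zero}_c$, the code changes $i$ to $0$. So $z_c$ is replaced by $1$.

These three operations send $(z_c-1)^n$ to $(z_c-1)^{n+1}$, to $n(z_c-1)^{n-1}$, and to $1$ or $0$ according as $n=0$ or $n>0$. The assertion follows by induction.
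\end{proof}

Next we need components which react to a given factor of the input word. Let $\omega=\omega_1\dots\omega_r$ with $r\geq2$, where $\omega_1$ is allowed to be a symbol $\diamond$ outside the alphabet. The \emph{detector} for $\omega$ has registers
\[
U_0<V_0<S_1<U_1<V_1<\dots<S_{r-1}<U_{r-1}<V_{r-1}.
\]
For $i\in[r-1]$, a letter $j$ maps
\[
(U_{i-1},V_{i-1},S_i)\mapsto
\begin{cases}
(U_i,V_i,V_i)&\text{if } j=\omega_i,\\
(V_{i-1},V_{i-1},U_i)&\text{otherwise},
\end{cases}
\]
and it maps $U_{r-1}$ and $V_{r-1}$ to $V_{r-1}$. This map is weakly increasing. The letter $\omega_r$ probes $U_{r-1}$. The base value of $U_0$ is $K+1$, and that of $S_i$ is $(2i-1)K$. Put $\lambda_i:=(2i-1)K+1$.

\begin{lemma}
\label{la:detect}
In the detector for $\omega$, the last letter of a word $w$ ending in $\omega_r$ multiplies the weight by $\lambda_r+1$ if $w$ ends with $\omega$, by $\lambda_{|w|}$ if $w$ is a proper suffix of $\omega$, and by $\lambda_r$ otherwise.
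\end{lemma}

\begin{proof}
Nothing is mapped to $U_0$ or to the $S_i$, so they keep their base values. It suffices to prove that the value of $U_i$ after any word $w$ is
\[
\begin{cases}
(2i+1)K+1&\text{if $w$ ends with $\omega_1\dots\omega_i$},\\
(2|w|+1)K&\text{if $w$ is a proper suffix of $\omega_1\dots\omega_i$},\\
(2i+1)K&\text{otherwise.}
\end{cases}
\]
This is clear if $i=0$ or $w$ is empty. By \eqref{eq:update}, the letter $\omega_i$ gives $U_i$ the previous value of $U_{i-1}$ plus $2K$, and any other letter gives it the value $(2i+1)K$. The formula follows by induction.
\end{proof}

We complete the program by including detectors for the following words:
\begin{enumerate}[label=\textsf{(D\arabic*)},leftmargin=14mm,itemsep=1mm]
\item
\label{it:d1}
$qs_\varepsilon\,\kappa\,q's_{\varepsilon'}$, whenever $(q,\theta,q')$ is a transition and $\kappa$ is a code of $\theta$ of sign $\varepsilon\varepsilon'$;
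\item
\label{it:d2}
$q_{\mathrm{h}}s_+$;
\item
\label{it:d3}
$\diamond\,q_0s_+$ and $\diamond\,q_0s_-$.
\end{enumerate}
Their lengths are $10$, $3$ and $4$ respectively. The words \ref{it:d1} implement the standard device of representing signed weights by positive ones on two copies of each state.

Let $b$ be the base vector described so far, and $\wt$ its weight function. For each sign $\varepsilon$, we obtain $b^\varepsilon$ from $b$ by changing two values in the detector for $\diamond\,q_0s_\varepsilon$: that of $U_1$ to $K+1$, and that of $S_1$ to $K-1$.

\begin{lemma}
\label{la:delta}
If $w$ begins with neither $q_0s_+$ nor $q_0s_-$, then $\Delta(w)=0$. If $w$ begins with $q_0s_\varepsilon$, then $\wt^\varepsilon(w)=(1+1/\lambda_3)\wt(w)$ and $\wt^{-\varepsilon}(w)=\wt(w)$, so that $\Delta(w)=\varepsilon\wt(w)/\lambda_3$. In this case
\begin{equation}
\label{eq:wt}
\wt(w)=C(w)\,\cw(w)\prod_{\omega}\bigl(1+1/\lambda_{|\omega|}\bigr)^{\occ_\omega(w)},
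\end{equation}
where $C(w)>0$ is the same for anagrams, $\omega$ ranges over the words \ref{it:d1} and \ref{it:d2}, and $\occ_\omega(w)$ is the number of occurrences of $\omega$ as a factor of $w$.
\end{lemma}

\begin{proof}
In the modified detector every letter maps $S_1$ to $U_1$, so the two changes compensate for each other, except that $U_1$ starts with one extra unit. This unit reaches the probe precisely when $w$ begins with $q_0s_\varepsilon$, and it then changes one factor from $\lambda_3$ to $\lambda_3+1$. This gives the assertions about $\wt^\pm$ and $\Delta$.

Since no transition enters $q_0$, the only detected words with a proper suffix beginning with $q_0$ are those in \ref{it:d3}. Hence, for $w$ beginning with $q_0s_\varepsilon$, the second case of Lemma \ref{la:detect} arises exactly once, giving $\lambda_3$ in place of $\lambda_4$. The words \ref{it:d3} never occur as factors. So \eqref{eq:wt} holds, with $C(w)$ equal to $\lambda_3/\lambda_4$ times a factor $\lambda_{|\omega|}$ for each detected word $\omega$ and each appearance of its last letter in $w$.
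\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simulate}]
Words which begin with neither $q_0s_+$ nor $q_0s_-$ are put into singleton classes, on which $\Delta$ vanishes. Any other word is uniquely of the form $w\rho$, where $w$ is its longest prefix that is a transcript, say of the path $\gamma$. Whether a transcript can be prolonged into $\rho$ depends only on $\rho$ and the last state of $\gamma$. So we may define the class of $w\rho$ to consist of all $w'\rho$ with $w'$ a transcript of $\gamma$. These words are anagrams.

Fix $\gamma$ and $\rho$, and write $w$ as in \eqref{eq:transcript}. The words \ref{it:d1} and \ref{it:d2} begin with a state. By the maximality of $w$, an occurrence of one of them which starts inside $w$ lies wholly inside $w$. There is one such occurrence for each $i\in[t]$ with $\varepsilon_{i-1}\varepsilon_i=\chi_i$, and one more if $q_t=q_{\mathrm{h}}$ and $\varepsilon_t=+1$. Write $\langle\,\cdot\,\rangle$ for the indicator of a condition. By Lemma \ref{la:delta}, the sum of $\Delta$ over the class is a positive multiple of
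\[
\sum_{\kappa_1,\dots,\kappa_t}\cw(w\rho)\sum_{\varepsilon_0,\dots,\varepsilon_t}\varepsilon_0
\Bigl(1+\frac{\langle q_t=q_{\mathrm{h}},\ \varepsilon_t=1\rangle}{\lambda_3}\Bigr)
\prod_{i=1}^t\Bigl(1+\frac{\langle\varepsilon_{i-1}\varepsilon_i=\chi_i\rangle}{\lambda_{10}}\Bigr).
\]
We sum over $\varepsilon_0,\varepsilon_1,\dots$ in turn, using
\[
\sum_{\varepsilon=\pm1}\varepsilon\Bigl(1+\frac{\langle\varepsilon\varepsilon'=\chi\rangle}{\lambda_{10}}\Bigr)=\frac{\chi\varepsilon'}{\lambda_{10}}.
\]
The inner sum is found to be $0$ if $q_t\neq q_{\mathrm{h}}$, and $\chi_1\cdots\chi_t/(\lambda_3\lambda_{10}^t)$ if $q_t=q_{\mathrm{h}}$. In the latter case we are left with a positive multiple of
\begin{equation}
\label{eq:left}
\sum_{\kappa_1,\dots,\kappa_t}\chi_1\cdots\chi_t\,\cw(w)\cdot\frac{\cw(w\rho)}{\cw(w)}.
\end{equation}
By Lemma \ref{la:counter} \ref{it:co1}, the quotient depends on $w$ only through $i_1(w)$ and $i_2(w)$. Thus \eqref{eq:left} is a linear combination of the coefficients of $\Phi_\gamma$, and it vanishes unless $\gamma$ is legal. This proves \ref{it:si1}.

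Suppose the machine halts. Only the classes in which $\gamma$ is the halting path remain, and here $\rho$ is arbitrary, as no transition leaves $q_{\mathrm{h}}$. By Lemma \ref{la:counter} \ref{it:co2}, $\Phi_\gamma$ is a positive constant. So $\gamma$ has a transcript $w_0$ with $i_1(w_0)=i_2(w_0)=0$, and \eqref{eq:left} equals $\Phi_\gamma\cw(w_0\rho)/\cw(w_0)$. Let $\Delta_0>0$ be the sum of $\Delta$ over the class of $w_0$. Restoring the positive factors omitted above, the sum over the class of $w_0\rho$ is
\[
\Delta_0\cdot\frac{C(w_0\rho)}{C(w_0)}\cdot\frac{\cw(w_0\rho)}{\cw(w_0)}\prod_\omega\bigl(1+1/\lambda_{|\omega|}\bigr)^{\occ_\omega(\rho)}.
\]
By Lemma \ref{la:delta} this is $\Delta_0\wt^+(w_0\rho)/\wt^+(w_0)$, proving \ref{it:si2}.
\end{proof}

\section{Single patterns: undecidability}
\label{sec:undec}

We can now treat the three parts of Theorem \ref{thm:undec} at once.

\begin{thm}
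\label{thm:reduction}
From a counter machine one can compute two permutations $\sigma$ and $\tau$ of the same length such that:
\begin{thmenumerate}
\item
\label{it:rd1}
if the machine does not halt, then $\sigma$ and $\tau$ are strongly c-Wilf equivalent;
\item
\label{it:rd2}
if the machine halts, then $\gr(\sigma)\neq\gr(\tau)$.
\end{thmenumerate}
\end{thm}

\begin{proof}
Take the program from Theorem \ref{thm:simulate}, with $d$ registers and $J$ letters. Apply Theorem \ref{thm:realise} with $K=K_0+1$, and let $\sigma$ and $\tau$ be the permutations obtained from $b^+$ and $b^-$. They have the same overlaps. We give them a common length $m\geq\max(6,2d)$, so large that
\begin{equation}
\label{eq:large}
(J+1)(n+1)^d(6/n)^{m/2}\leq 1/4\qquad\text{for all }n\geq m.
\end{equation}
Such an $m$ can be computed: the left-hand side decreases with $n$, and its value at $n=m$ tends to $0$.

The terms equal to $1$ split a sequence $y$ of overlaps into pieces, which correspond to words $w_1,\dots,w_h$. By Theorem \ref{thm:realise} and Lemma \ref{la:glue} \ref{it:glue2},
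\[
c_\sigma(y)=E(y)\prod_{i=1}^h\wt^+(w_i),\qquad c_\tau(y)=E(y)\prod_{i=1}^h\wt^-(w_i),
\]
where $E(y)$ is the product over the junctions described in that lemma. Therefore
\begin{equation}
\label{eq:tele}
c_\sigma(y)-c_\tau(y)=E(y)\sum_{i=1}^h\ \prod_{s<i}\wt^+(w_s)\cdot\Delta(w_i)\cdot\prod_{s>i}\wt^-(w_s).
\end{equation}
Replacing $w_i$ by an anagram changes none of $E(y)$, $|y|$, $n(y)$. So, after substituting \eqref{eq:tele} into $R_\sigma-R_\tau$, we may sum $\Delta(w_i)$ over the classes of Theorem \ref{thm:simulate}.

\ref{it:rd1}
All these sums vanish. Hence $R_\sigma=R_\tau$, and $P_\sigma=P_\tau$ by Theorem \ref{thm:cluster}.

\ref{it:rd2}
We first record two estimates. If $n(y)=n$, then each term of $y$ contributes a factor of at most $(n+1)^d$ to $c_\sigma(y)$ and to $c_\tau(y)$, by \eqref{eq:weight} and Theorem \ref{thm:realise} \ref{it:re3}. It contributes at least $m/2$ to $n$, because $m\geq2\ell_J$. Next, $n!/n'!\geq(n/3)^{n-n'}$ for $n'\leq n$, since $n!\geq(n/3)^n$ and $n!/n'!$ is the product of the $n-n'$ largest factors of $n!$. Together with \eqref{eq:large}, this gives
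\begin{equation}
\label{eq:est}
(n+1)^{dk}\,\frac{z^n}{n!}\leq\bigl(4(J+1)\bigr)^{-k}\,\frac{z^{n'}}{n'!}
\end{equation}
whenever $0<z\leq2$, $n\geq m$ and $n-n'\geq km/2$.

There are $(J+1)^k$ sequences of $k$ overlaps. Taking $n'=m$ in \eqref{eq:est}, we see that $R_\sigma(-1,z)$ converges absolutely for $|z|\leq2$, with modulus at most $\frac43\cdot2^m/m!<1$. So the function
\[
\Omega_\sigma(z):=1-z-R_\sigma(-1,z)
\]
is positive at $0$ and negative at $2$, and has a zero in $(0,2)$. The series $P_\sigma(0,z)=1/\Omega_\sigma(z)$ has non-negative coefficients and radius of convergence $1/\gr(\sigma)$. This radius lies in $(0,2)$, and by Pringsheim's theorem it is a singular point of the series, hence a zero of $\Omega_\sigma$. The same applies to $\tau$. It therefore suffices to show that $R_\sigma(-1,z)\neq R_\tau(-1,z)$ for all $z\in(0,2)$.

Let $w_0$ and $\Delta_0$ be as in Theorem \ref{thm:simulate} \ref{it:si2}. Let $y_0$ be the sequence of overlaps corresponding to $w_0$, and $n_0:=n(y_0)$. After summing over classes, $R_\sigma(-1,z)-R_\tau(-1,z)$ has one term for each pair $(y',y'')$ of sequences of overlaps in which $y'$ is empty or ends in $1$. This term comes from $y=y'y_0y''$, with $w_i$ the word that starts at $y_0$.

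The pair of empty sequences gives $\pm\Delta_0z^{n_0}/n_0!$. There are at most $(k+1)(J+1)^k$ pairs with $|y'|+|y''|=k$. Each gives a term of modulus at most $\Delta_0(n+1)^{dk}z^n/n!$, where $n=n(y)\geq n_0+km/2$. By \eqref{eq:est}, the terms with $k\geq1$ have total modulus at most
\[
\Delta_0\frac{z^{n_0}}{n_0!}\sum_{k\geq1}\frac{k+1}{4^k}=\frac79\cdot\Delta_0\frac{z^{n_0}}{n_0!}.
\]
They cannot cancel the first term, and so $\gr(\sigma)\neq\gr(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Strong c-Wilf equivalence implies c-Wilf equivalence, which implies equality of growth rates. So, for the permutations of Theorem \ref{thm:reduction}, each of the three properties holds if and only if the machine does not halt. An algorithm for any one of them would decide halting for counter machines.
\end{proof}

\end{document}
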